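# The greedy algorithm for bamboo garden trimming has backlog exactly e

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bamboo garden trimming, plants grow at fixed rates with sum 1, and one plant is cut to the ground each day. The greedy rule Reduce-Max always cuts the tallest plant. Its worst-case height was known to lie between 2.076 and 4, and its approximation ratio between 12/7 and 4. We prove that both equal $e$. The lower bound develops the separation-of-scales construction that Conze, Janson and Öberg used for Frege's election method.

## 1. Introduction

A *garden* is a finite set of bamboos with rates $h_1\ge\dots\ge h_n>0$ and total rate $x=\sum h_i$. All heights start at zero. At each step every bamboo grows by its rate, and then one bamboo is cut to height zero. Heights at a step are measured before the cut. The *backlog* of a schedule is the supremum of all heights. The problem was introduced by Gąsieniec et al. [5].

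The rule **Reduce-Max** cuts a tallest bamboo at each step. The following was known about it.

- Bilò, Gualà, Leucci, Proietti and Scornavacca [1] proved the first constant bound on its backlog, $9x$. Kuszmaul [8] improved this to $4x$.
- D'Emidio, Di Stefano and Navarra [3] conjectured the bound $2x$. Jasińska, Kuszmaul and Lee [6] disproved this with a lower bound of $2.076x$. The range from 2.076 to 4 is reported as the state of the art in [7, 9].
- Its approximation ratio, measured against the optimal schedule for the same garden, is at least $12/7$ [4] and at most 4 [8].

We close both gaps.

**Theorem 1.**

(a) On every garden, Reduce-Max keeps all heights strictly below $ex$.

(b) For every $\eta>0$ there is a garden with $x=1$ and $h_1<\eta$ on which Reduce-Max reaches a height greater than $e-\eta$, however ties are broken.

**Corollary 2.** The approximation ratio of Reduce-Max is exactly $e$.

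*Proof.* By [4], the optimal backlog lies between $x$ and $x(1+c\sqrt{h_1/x})$ for an absolute constant $c$. Apply Theorem 1. ∎

**Origin of the method.** Conze, Janson and Öberg [2, Theorem 4.1] show that, in Frege's election method, constant votes can do asymptotically as much damage as time-dependent votes. They repeatedly add a much slower candidate to an exactly periodic system. The new candidate is invisible until a prepared moment, when it makes one move of the time-dependent adversary.

We use this induction over time scales, their perturbation for removing ties, and the uniform recurrence of torus translations used in [2, Section 7]. The new difficulty is that a cut erases a bamboo's whole height. Raising the level at which the fast bamboos are cut therefore changes their periods and scrambles their state. Our slow bamboos must be able to steer the fast ones from an arbitrary state.

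The gardens we construct are extremely large, and we make no attempt to bound their size.

## 2. The upper bound

A *threshold run* of a garden $S$ has a threshold $\theta(t)$ at each step $t$. A tallest bamboo is cut if its height is at least $\theta(t)$. Otherwise nothing is cut, and the step is *free* for $S$. Reduce-Max is the case $\theta=0$. Theorem 1(a) is the case $m=x$ of the next statement.

**Proposition 3.** Suppose that all initial heights and all thresholds of a run are at most $m>0$. Then all heights remain strictly below $me^{x/m}$.

*Proof.* Let $Y(t)$ be the largest height at step $t$, and let $Y(0)$ be the largest initial height. Suppose $Y(T)>m$, and let $t_0<T$ be the last time with $Y(t_0)\le m$. Every step $t\in(t_0,T]$ cuts a bamboo of height $Y(t)$.

Let $V$ be the greatest convex function on $[t_0,T]$ with $V(t_0)\le m$ and $V(t)\le Y(t)$ at all integers $t>t_0$. It is piecewise linear, and equality holds at its endpoints and breakpoints. Since $V\ge m=V(t_0)$, it is nondecreasing. Put
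$$\Delta(t)=V(t)-V(t-1),\qquad w(t)=\frac{\Delta(t)}{V(t-1)} .$$
Since $w>\ln(1+w)$ for $w>0$,
$$\sum_{t_0<t\le T}w(t)>\ln\frac{Y(T)}m .\tag{1}$$

Consider a bamboo of rate $h$ that is cut at times $t_1<\dots<t_q$ in $(t_0,T]$. Put $v_j=V(t_j-1)$.

Let $t'$ be the left endpoint of the linear piece of $V$ that contains $[t_q-1,t_q]$. At time $t'$ the bamboo had height at most $Y(t')\le V(t')$. Hence $V(t_q)\le Y(t_q)\le V(t')+h(t_q-t')$. This gives $\Delta(t_q)\le h$, so $w(t_q)\le h/v_q$.

For $j<q$ we have $h(t_{j+1}-t_j)=Y(t_{j+1})\ge v_{j+1}$. By convexity,
$$w(t_j)\le\frac{v_{j+1}-v_j}{(t_{j+1}-t_j)\,v_j}\le h\Bigl(\frac1{v_j}-\frac1{v_{j+1}}\Bigr).$$
The cuts of this bamboo therefore have total weight at most $h/v_1\le h/m$. Summing over all bamboos bounds the left side of (1) by $x/m$. ∎

## 3. Tools for the lower bound

Until the final perturbation, ties are broken by a fixed priority order in which bamboos added to the construction earlier come first. The earlier part of a garden then performs a threshold run. Its threshold is the maximum of the external threshold and the heights of the later bamboos.

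The *age* of a bamboo is the number of steps since its last cut. A *state* is an assignment of nonnegative integer ages with all heights at most 3. A garden has finitely many states.

A run *wins* if some height or threshold exceeds $e$. A run that has not yet won is always in a state. All total rates and external thresholds below are at most 3, so by Proposition 3 all heights stay below 9.

We use two elementary facts.

- Moving a threshold within an interval that contains no integer multiple of a rate does not change the run.
- There is an integer $Q=Q(S)$ such that, under a constant threshold, the run becomes $Q$-periodic within $Q$ steps. One can take the factorial of the number of age vectors with heights below 9.

Define $\mu(S)=\max_i\, i\,h_i$, with the rates in decreasing order. When $\mu(S)$ is small, the density of free steps is nearly determined by the threshold.

**Lemma 4.** Let $S$ have $n$ bamboos and total rate $x<m$, where $1\le m\le3$. Put $f=1-x/m$ and $\mu=\mu(S)$. Let $I$ be an interval of $\ell$ steps in a run with heights below 9.

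(a) If $\theta\ge m$ on $I$, then at least $f\ell-n$ steps of $I$ are free.

(b) If $\theta\le m$ on $I$, then at most $(f+4\mu/f^2)\ell+18n/f$ steps of $I$ are free.

*Proof.* (a) Bamboo $i$ is cut at most $1+\ell h_i/m$ times.

(b) Let $Y(t)$ be the largest height at step $t$. Fix $y>m$, and let $I'$ be a maximal subinterval of $I$ on which $Y>y$. Every step of $I'$ is a cut at height above $m$. By the count in (a), at least $f|I'|$ distinct bamboos are cut in $I'$. In particular $|I'|\le n/f$.

At least $f|I'|/2$ of these bamboos have index $i\ge f|I'|/2$, and so grow by at most $2\mu/f$ during $I'$. Unless $I'$ contains the first step of $I$, they had height at most $y$ just before $I'$. Therefore
$$\#\{t\in I:Y(t)>y\}\le\frac2f\,\#\{t\in I:y<Y(t)\le y+2\mu/f\}+\frac nf .$$
Integrating over $m<y<9$ gives
$$\sum_{t\in I}(Y(t)-m)^+\le 4\mu\ell/f^2+9n/f .$$
The total height removed during $I$ is at least $x\ell-9n$. It is at most this sum plus $m$ times the number of cuts. The claim follows. ∎

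A *staircase* is a sequence $\theta_1\ge\theta_2\ge\cdots$. It defines the run whose threshold is $\theta_j$ after exactly $j-1$ free steps. One may picture non-growing stakes of heights $\theta_j$, which Reduce-Max removes one at a time.

Let $\kappa>0$ be a small parameter.

**Definition.** A garden is *$M$-drivable* if, from each of its states, some staircase with values in $(M-12\kappa,M)$ wins.

For such a garden, fix one winning staircase for each state. All of them win within some number $J$ of steps, so only $\theta_1,\dots,\theta_J$ matter. Lowering these values slightly does not change the run, so we may assume that none is a multiple of a rate. Then the runs still win under all sufficiently small perturbations of the thresholds. In particular, **the stakes can be replaced by $J$ sufficiently slow bamboos whose heights are sufficiently close to $\theta_1,\dots,\theta_J$.**

## 4. The induction, and the proof of Theorem 1(b)

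Fix $\varepsilon\in(0,1)$ and put $\varphi=\frac12\ln(1+\varepsilon)$. Choose an integer $A\ge15$ with
$$\frac{A+1}{A-13}(1-2\varphi)<1-\varphi .\tag{2}$$
Put $K=5A$ and $C=3AK^A$.

**Proposition 5.** The following holds for all sufficiently small $\kappa$. Let $1+\varepsilon\le M\le e+\kappa$. Let $S$ be an $M$-drivable garden of total rate $x$, with
$$f:=1-x/M\ge\varphi,\qquad \mu(S)\le C\kappa .$$
Then one can add slower bamboos, of total rate at most $(Af+1)\kappa$, so that the resulting garden $S'$ is $\bigl(M-(A-13)\kappa\bigr)$-drivable and $\mu(S')\le C\kappa$.

We prove this in Section 5. First we deduce Theorem 1(b). Here $o(1)$ refers to $\kappa\to0$.

**Iteration.** Let $S_0$ be a single bamboo of rate $20\kappa$, and let $M_0=e+\kappa$. The constant staircase $e+\kappa/2$ shows that $S_0$ is $M_0$-drivable. Apply Proposition 5 repeatedly while $M_j\ge1+\varepsilon$. Write $x_j$ for the total rate of $S_j$, and $g_j=x_j/M_j$. Then
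$$g_{j+1}-g_j=\frac{x_{j+1}-x_j+g_j(M_j-M_{j+1})}{M_{j+1}}\le\frac{(A+1)\kappa}{M_{j+1}} .$$
Since $M_j-M_{j+1}=(A-13)\kappa$, summing gives
$$g_j\le\frac{A+1}{A-13}\ln\frac e{M_j}+o(1)\le\frac{A+1}{A-13}(1-2\varphi)+o(1).$$
By (2), the hypothesis $1-g_j\ge\varphi$ persists. We end with an $M$-drivable garden $S$ that has $1<M<1+\varepsilon$, $f=1-x/M\ge\varphi$ and $\mu(S)\le C\kappa$.

**Starting from zero.** Add a large supply of bamboos of a tiny rate $v$, and run Reduce-Max from zero heights. While the supply lasts, $S$ sees the threshold $vt$, and each of its free steps cuts a previously uncut new bamboo.

Let $t^*$ be the first free step with $vt^*\ge M$. By Lemma 4(a), $t^*=M/v+O(1)$ as $v\to0$. Discard the new bamboos that have not been cut by step $t^*$. This leaves the run up to $t^*$ unchanged. By Lemma 4(b), those that remain have total rate at most $(f+o(1))M+O(v)$.

Each of them was cut at height at least $20\kappa$, because the bamboo of $S_0$ has at least that height at every step. During the next $J$ steps their heights are therefore at most $M-20\kappa+O(v)$, which is below every staircase value.

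Take the winning staircase for the state of $S$ after step $t^*$, and add $J$ bamboos of rates $\theta_j/t^*<v$. They do not affect the first $t^*$ steps. Afterwards they act as the stakes, so some height exceeds $e$.

For small $\kappa$ and then small $v$, the total rate is at most $x+fM+\varepsilon<1+2\varepsilon$. It exceeds 1 by Theorem 1(a), and every individual rate is at most $20\kappa$.

Finally, multiply the $i$th rate in priority order by $1-i\delta$, with $\delta>0$ tiny. The finite run just constructed keeps the same cuts and now has no ties. Rescale the total rate to 1. Since $\varepsilon$ and $\kappa$ can be arbitrarily small, Theorem 1(b) follows. ∎

## 5. Proof of Proposition 5

We add two groups of bamboos, $G$ and then the much slower $Z$. The proof has four steps.

1. Under a suitable constant threshold, $G$ settles into a periodic timetable.
2. Occasional pauses let us rearrange this timetable.
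3. For a suitable timetable, lowering the threshold by $11\kappa$ makes the heights in $G$ climb by about $A\kappa$ and then supply a winning staircase for $S$.
4. The group $Z$ turns a staircase into the required pauses.

### Constants

Put $r=100A$ and $\sigma=1/(10Ar)$. The group $G$ consists of *clusters* of bamboos of equal rate. The clusters are indexed by $i=(a,l)$, with *stage* $1\le a\le A$ and $1\le l\le r$. There is also one last cluster, $(A+1,1)$. Define
$$\xi_{(a,l)}=\begin{cases}6+4l/r,&a\le5,\\ 4l/r,&a\ge6.\end{cases}$$
Thus $0<\xi_i\le10$, and $1\le|\xi_{(a,l)}-a|\le A$ for $a\le A$.

There are positive integers $N,T$ and distinct odd primes $p_i$ with the following properties. Write $N_a=NK^{-a}$, and let $\alpha_i$ be the least nonnegative residue of $-T$ modulo $p_i$. Then, for $i$ in stage $a$ and $j\ne i$,
$$N_a\le p_i\le(1+\sigma)N_a,\qquad \Bigl|\frac{11\alpha_i}{p_i}-\xi_i\Bigr|\le\sigma,\qquad p_i<T<p_ip_j .\tag{3}$$
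To see this, take a large real number $T_0$. Choose $\pi_i\in(K^{-a},(1+\sigma)K^{-a})$ such that $-T_0/\pi_i$ has fractional part $\xi_i/11$. Now let $N\to\infty$, put $T=\lfloor NT_0\rfloor$, and use the prime number theorem to choose primes with $p_i/N\to\pi_i$. Note that (3) implies $1\le\alpha_i<p_i$.

All these constants depend only on $A$. They are fixed before $\kappa$.

### The group G

Put $M'=M-(A-13)\kappa$. Choose $m\in(M'-\kappa,M')$ such that neither $m$ nor
$$m'=m-11\kappa$$
is a multiple of a rate of $S$. Then $M-(A-1)\kappa<m'<M-(A-2)\kappa$.

Let $s$ be a large multiple of $2Q(S)$, and put $u=s/m$. The members of cluster $i$ have rate $1/(p_iu)$, so they reach height $m$ at age exactly $p_is$. Cluster $i$ has $\lfloor f\kappa p_iu/r\rfloor$ members if its stage is at most $A$. The last cluster has $J$ members, where $J$ is the bound for the staircases of $S$. Put $k=|G|$ and $U=S\cup G$.

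In Steps 1–3, constants in $O(\cdot)$ may depend on everything except $s$. The symbol $o(1)$ denotes a quantity that is arbitrarily small when $\kappa$ is small, uniformly in $S$ and $M$, provided $s$ is then taken large enough.

The total rate of $G$ is at most $Af\kappa+O(1/s)$, and $k\le A\kappa u\max p_i+J=o(1)s$. Since $\max p_i/\min p_i\le2K^A$, we have $\mu(U)\le C\kappa$ for large $s$. By Lemma 4, as long as the thresholds seen by $S$ stay within $2A\kappa$ of $M$,
$$\text{any }\ell\text{ consecutive steps contain }(f+o(1))\ell+O(1)\text{ steps free for }S.\tag{4}$$

A member of $G$ is *ripe* if its height is at least the external threshold. It *waits* at a step if it is ripe but is not cut. A *busy interval* is a maximal interval of steps at each of which some member waits.

### Step 1. Settling

**Claim.** From any state of $U$, under the constant threshold $m$, only finitely many waits occur.

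Put $f_0=1-x/m\ge\varphi/2$. In a busy interval, each step that is free for $S$ cuts a ripe member of $G$. No member is cut twice within $s$ steps, and $k<f_0s-|S|$. By Lemma 4(a), every busy interval is therefore shorter than $s$.

Start counting from a step at which nobody waits. Give each member a marker in $\mathbb Z/s\mathbb Z$, initially at the time of its last cut. Advance the marker by one whenever the member waits. Since a member ripens a multiple of $s$ steps after each cut, a wait at step $t$ moves its marker from $t$ to $t+1$, and a cut at step $t$ leaves its marker at $t$.

Let $W(t)$ count the waits at steps congruent to $t$ modulo $s$, up to and including step $t$. For an interval $I$, let $F(I)$ count its steps that are free for $S$. Let $k_0(I)$ be the sum over $t\in I$ of the number of markers initially at $t\bmod s$.

Suppose someone waits at step $t$. Let $t'$ be the last earlier step at which nobody waits, and put $I=(t',t]$. After step $t$ there are $k_0(I)+W(t')-W(t)$ markers at the residues in $I$. They include the markers of the $F(I)$ members cut during $I$. Hence
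$$W(t)\le W(t')+k_0(I)-F(I).$$

If $W(t')>0$, repeat the argument from the latest earlier step congruent to $t'$ at which someone waits. Continuing backwards, we obtain intervals $I_1,I_2,\dots$ inside successively earlier busy intervals. Their translates by multiples of $s$ fit together, in order, into one interval of some length $\ell$. Therefore
$$W(t)\le k+\frac{k\ell}s-\sum_jF(I_j).\tag{5}$$

Choose $\gamma>0$ such that no multiple of a rate of $S$ lies within $\gamma$ of $m$. Call a busy interval *large* if some member waits at least $\gamma s$ times in it. The rates in $G$ are at most $1/s$. Hence, outside the large busy intervals and the step following each, $S$ behaves exactly as under the constant threshold $m$.

Let $E$ be the number of large busy intervals begun by step $t$. All but $O(E+1)$ of the busy intervals so far lie in one of at most $E+1$ stretches on which $S$ is $Q(S)$-periodic. Since $Q(S)$ divides $s$, the intervals $I_j$ from one stretch combine into a single interval of a periodic run with threshold $m$. Apply Lemma 4(a) to these combined intervals and to each remaining $I_j$. This gives
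$$\sum_jF(I_j)\ge f_0\ell-O(E+1).$$
Since $k/s<f_0$, (5) yields $W(t)\le k+O(E+1)$. Summing over residues, the total number of waits so far is at most
$$s\bigl(k+O(E+1)\bigr).\tag{6}$$

On the other hand, each large busy interval contains at least $cs^2$ waits, with $c>0$ independent of $s$. Indeed, consider the second half of the first $\lceil\gamma s\rceil$ waits of a member. At least $f_0\gamma s/3$ of these steps are free for $S$. Each of them cuts a different member that is at least as tall. Such a member has waited at least $(\min p_i/\max p_i)\gamma s/3$ steps.

At the end of every busy interval we thus have $cs^2E\le s(k+O(E+1))$. For large $s$ this bounds $E$ independently of time, and then (6) proves the claim.

Consequently $S$ eventually becomes periodic. Let $R\subset\mathbb Z$ be its set of free steps, extended periodically. Each member of cluster $i$ is eventually cut along a progression in $R$ of difference $p_is$, and these progressions are pairwise disjoint. Call any such family of disjoint progressions a *timetable*. Every timetable persists under the threshold $m$.

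### Step 2. Steering

A *pause* is a step at which we suppress the cut. It is permitted only when all heights in $U$ are at most $m$.

Write $t^+$ for the next element of $R$ after $t$. Label the elements of $R$ alternately even and odd. Their residues modulo $s$ are called *positions*. There are at least $f_0s\ge4k$ positions, in cyclic order. The parity of a position is well defined because $2Q(S)$ divides $s$.

**Claim.** Using finitely many pauses, we can reach any timetable whose members occupy distinct even positions. Here members of the same cluster are regarded as interchangeable.

Suppose that advancing one member's progression to the next element of $R$ gives another timetable. We make this move by pausing at one of the member's cuts $t$. The member is then cut at $t^+$, at height $m+O(1/s)$, so $S$ is unaffected. In particular, a member can always advance to an empty next position.

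First we make the positions distinct. If some position is shared, choose one that is followed by zero or more singly occupied positions and then an empty one. Advance those single occupants, front first, and then advance one member from the shared position. This increases the number of occupied positions, so the process ends.

Next, hold one member fixed and advance the others into the consecutive positions behind it. Starting from the front of this block, spread the members onto distinct even positions.

Now any one member $\beta$ can travel forward as far as we wish while the others stay in place. We only need to show that $\beta$ can pass an even position occupied by a member $\beta'$. The odd position beyond it is empty. There are two cases.

- *They belong to the same cluster.* If their progressions would remain different, use two ordinary moves. If the progressions would coincide, advance $\beta'$, then advance $\beta$, and exchange their names.
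- *They belong to different clusters $i$ and $j$.* As $t$ runs through the cuts of $\beta$, the step $t^+$ is a cut of $\beta'$ only once in every $p_j\ge3$ times. Choose $t$ so that neither $t^+$ nor $t^++p_is$ is a cut of $\beta'$. Pause at $t$ and at $t^++p_is$.

Thus $\beta$ can reach any progression of its period at a vacant even position. Fill the target progressions one at a time, first moving aside any unplaced member that occupies the required position. This proves the claim.

### Step 3. The climb

Take an odd element of $R$ as time 0.

**Claim.** There is a timetable with distinct even positions such that lowering the threshold to $m'$ after step 0 wins.

We specify the timetable by giving each member of cluster $i$ a last cut at time $-\alpha_is+y$. The *offsets* $y$ will be distinct even elements of $R$ with $|y|=o(1)s$, so the positions will be distinct. Each cluster other than the last will use consecutive even elements of $R$.

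**The preliminary passes.** Put $s'=m'u=s-11\kappa u$. We show, by induction over time, that a member's $j$th cut after time 0 occurs at
$$-\alpha_is+y+jp_is'+O(1),\qquad\text{provided }jp_i-\alpha_i<T.\tag{7}$$

This time is within $o(1)s$ of $(jp_i-\alpha_i)s$. The integer $jp_i-\alpha_i$ lies in $(0,T)$ and is congruent to $T$ modulo $p_i$. By the last inequality in (3), these integers differ for different clusters. So only one cluster is ripe at a time.

By (4) and the induction hypothesis, at most $(f/2+o(1))\ell+O(1)$ of its members ripen in any $\ell$ consecutive steps. By Lemma 4(a), at least $(f-o(1))\ell-O(1)$ of those steps are free for $S$. Each member therefore waits only $O(1)$ steps. The number of passes is bounded independently of $s$, so (7) follows.

During these passes all heights in $G$ are at most $m'+O(1/s)$. Hence $S$ behaves exactly as under the constant threshold $m'$, and different clusters do not affect one another.

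All clusters next ripen within $o(1)s$ of time $Ts'$. We call this the *final pass*, and measure its time $\tau$ from step $\lfloor Ts'\rfloor$. By (7), until it is cut in this pass, a member of cluster $i$ with offset $y$ has height
$$m'+\frac{\tau+11\kappa u\alpha_i-y}{p_iu}+O(1/s).\tag{8}$$

**Placing the stages.** Put $d_a=\kappa uN_a$, $\tau_0=0$ and $L_0=m'$. We place the stages in order. Once stages $1,\dots,a$ have been placed, consider the run that contains only these stages and $S$. Let $\tau_a$ be the time at which the last member of stage $a$ is cut in the final pass, and let $L_a$ be its height then.

Given $\tau_{a-1}$ and $L_{a-1}$, define for each cluster $i$ of stage $a\le A$
$$y_i=\tau_{a-1}+11\kappa u\alpha_i-(L_{a-1}-m')p_iu .$$
Choose its offsets to be consecutive even elements of $R$ in
$$\bigl[\,y_i+d_a/(2r),\ y_i+3d_a/r\,\bigr].\tag{9}$$
By (4), this interval contains $(\frac54+o(1))fd_a/r$ even elements, which is enough.

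By (8), at time $\tau_{a-1}$ the new members have heights in $(L_{a-1}-4\kappa/r,\,L_{a-1})$. For $a=1$ they are not yet ripe. For $a>1$ they are both lower and faster than the member cut at $\tau_{a-1}$, so they were lower than it throughout the earlier part of the final pass. In either case, adding stage $a$ leaves the run up to $\tau_{a-1}$ unchanged.

Stage $a$ has between $fd_a-r$ and $(1+\sigma)fd_a$ members. All are ripe by time $\tau_{a-1}+5d_a/r$, and from then until $\tau_a$ every step free for $S$ cuts one of them. Lemma 4(a) gives $\tau_a-\tau_{a-1}\le(1+6/r)d_a$. Inductively, the thresholds seen by $S$ therefore stay within $2A\kappa$ of $M$. Then (4) gives $\tau_a-\tau_{a-1}\ge(1-1/r)d_a$. Using (8), we conclude that
$$|\tau_a-\tau_{a-1}-d_a|\le\frac{6d_a}r,\qquad |L_a-L_{a-1}-\kappa|\le\frac{6\kappa}r .\tag{10}$$
Since $r=100A$, it follows that $|L_a-m'-a\kappa|\le0.06\kappa$. In particular $L_A>M$.

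**The last cluster.** Take the winning staircase $\theta_1,\dots,\theta_J$ for the state of $S$ after time $\tau_A$. (If the run has already won, use any of the staircases.) For $i=(A+1,1)$, choose distinct even offsets within $O(1)$ of
$$\tau_A+11\kappa u\alpha_i-(\theta_j-m')p_iu,\qquad 1\le j\le J.$$
At time $\tau_A$ these members have heights $\theta_j+O(1/s)$, which lie between $m'$ and $L_A$. As before, they do not affect the earlier run. Every other member of $G$ was cut within the last $o(1)s$ steps, and is far below $m'$. So the last cluster acts as the stakes for $S$, and the run wins.

**The offsets are distinct.** Put $\lambda=(L_{a-1}-m')/\kappa$. By (3), every cluster $i$ of stage $a\le A$ satisfies
$$|y_i-\tau_{a-1}-(\xi_i-\lambda)d_a|\le2A\sigma d_a=\frac{d_a}{5r}.$$
The $\xi_i$ within a stage are spaced $4/r$ apart, so the intervals (9) of one stage are disjoint.

By (10), we have $|\lambda-(a-1)|\le0.06$ and $|\tau_A-\tau_{a-1}-d_a|\le(6/r+2/K)d_a$. Thus every offset $y$ of cluster $i$ satisfies $|y-\tau_A-(\xi_i-a)d_a|\le d_a/2$. Since $1\le|\xi_i-a|\le A$,
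$$d_a/2\le|y-\tau_A|\le2Ad_a .$$
The offsets of the last cluster satisfy $|y-\tau_A|\le2Ad_{A+1}$. Since $2Ad_{a+1}<d_a/2$, offsets from different stages are distinct.

Finally, the formulas defining the offsets bound them, at each stage, by $\kappa s$ times a constant depending only on $A$. So $|y|=o(1)s$, as assumed. This proves the claim.

We now combine the three steps. From any state of $U$, let the run settle, steer it to the timetable of Step 3, and wait for a time divisible by $s\prod p_i$. That step is an odd element of $R$, so it is free for $U$. We have proved:

> $(*)$ From every state of $U$ there is a winning run that uses the threshold $m$ with finitely many pauses, and then, after a free step that is not a pause, uses the threshold $m'$.

Fix one such run for each state, and let $D$ bound their lengths.

### Step 4. Producing the pauses

The garden $U$ is now fixed, and its total rate is less than $m$. Choose $0<\zeta<1/100$ such that $m+2\zeta<M'$ and $(m,m+2\zeta)$ contains no multiple of a rate of $U$. Put $\theta^*=m+\zeta$ and $Q'=Q(U)$.

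The group $Z$ has $D$ members for each residue modulo $Q'$. Choose numbers $\omega_z\in(1,1.1)$, for $z\in Z$, whose reciprocals are linearly independent over $\mathbb Q$. For a large number $P$, choose an integer $q_z=P\omega_z+O(1)$ in the residue class belonging to $z$. Give $z$ the rate
$$h_z=\frac m{q_z-\frac12}.$$
Thus $z$ is below $m$ at age $q_z-1$ and above $m$ at age $q_z$. In this step, constants in $O(\cdot)$ are independent of $P$. For large $P$, the garden $S'=U\cup Z$ satisfies the required bounds on the total rate and on $\mu$. It remains to show that it is $M'$-drivable.

Start from any state of $S'$ with the threshold $\theta^*$. By Lemma 4(a) applied to $U$, each $z$ is cut within $O(1)$ steps of reaching the threshold. After $O(1)$ steps, therefore, the heights in $Z$ stay below $m+2\zeta$ and $U$ follows a fixed $Q'$-periodic run. Below, the threshold seen by $U$ will stay in $(m,m+2\zeta)$ up to a time $t_*$, so $U$ follows this same run until then.

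Choose a residue class modulo $Q'$ consisting of free steps of this run. We will take $t_*$ in that class. This determines the state of $U$ after step $t_*$, and hence the pauses $t_*+t_1,\dots,t_*+t_d$ required by $(*)$, where $d\le D$.

Assign to each $t_\nu$ its own $z\in Z$ with $q_z\equiv t_\nu\pmod{Q'}$. We will arrange that $z$ is cut exactly at
$$b_z=t_*+t_\nu-q_z .$$
This step is congruent to $t_*$, so it is free for $U$.

Fix levels $\lambda_z\in(m,\theta^*)$ that increase strictly with $\omega_z$. Under the constant threshold $\theta^*$, the bamboo $z$ is cut at intervals $P\omega_z\theta^*/m+O(1)$. By Kronecker's theorem, the linear flow on the torus with frequencies $1/\omega_z$ has dense orbits. By compactness, it enters any given ball within a time bounded independently of its starting point.

So, for any fixed $\delta>0$, we can choose $t_*$ in the prescribed class, with $10P\le t_*=O(P)$, such that under the threshold $\theta^*$:

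- each assigned $z$ has a cut within $\delta P$ of $t_*-P\omega_z(1+\lambda_z/m)$;
- each unassigned $z$ has a cut within $\delta P$ of $t_*-1.6P$.

For an assigned $z$, let $\lambda_z'$ be the height it reaches at step $b_z$ by growing from that cut. For small $\delta$ and large $P$, the $\lambda_z'$ are close to the $\lambda_z$. They then lie in $(m,\theta^*)$ and increase strictly with $\omega_z$. The times $b_z=t_*-P\omega_z+O(1)$ are separated by amounts proportional to $P$, and a later time has a lower level $\lambda'_z$.

We now define the staircase. Keep the threshold $\theta^*$ until time $t_*-1.5P+O(1)$. Then lower it successively to the levels $\lambda_z'$, in decreasing order, keeping each level until just after the corresponding step $b_z$. Keep the last level until $t_*$. These changes can be made after free steps of $S'$, since such steps occur at intervals $O(1)$.

Each assigned $z$ first reaches the current threshold at step $b_z$, and is cut then. Each unassigned $z$ has its next cut between $t_*-0.7P$ and $t_*-0.4P$, after all the $b_z$. It then stays below $m'$ through step $t_*+D$.

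Step $t_*$ is therefore free for $S'$. After it, lower the threshold to $m$. The bamboo assigned to $t_\nu$ stays below $m$ until step $t_*+t_\nu$, when its height exceeds $m$. All heights in $U$ are at most $m$ at that step, so this bamboo is cut. This is exactly the required pause.

After the free step specified in $(*)$, lower the threshold to $m'$. All heights in $Z$ stay below $m'$ for the remaining steps, so $U$ completes its winning run.

This staircase takes values in $[m',\theta^*]\subset(M'-12\kappa,M')$. Hence $S'$ is $M'$-drivable. This proves Proposition 5, and with it Theorem 1. ∎
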